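\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hf}{Hf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\nes}{ne}
\DeclareMathOperator{\val}{val}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pL}{{\oplus}\mathrm{L}}
\newcommand{\pW}{{\oplus}\mathrm{W}[1]}

\title{Hafnians Modulo Powers of Two,\\
Nestings, Subpfaffians and Parallel Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Our first aim is to show that, for each fixed $k$, the hafnian modulo $2^k$
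of a matrix of integers or of integer polynomials can be computed in
$\pL\subseteq\mathrm{NC}^2$. This settles a problem left open by Datta and
Jaiswal. Our second aim concerns the dependence on $k$. We compute hafnians
and permanents modulo $2^k$ in time $k^{O(k)}n^{k/2+O(k^{3/4})}$, which
asymptotically halves the exponent in the bound $n^{k+O(1)}$ of Bj\"orklund,
Husfeldt and Lyckberg for the permanent. We also prove that both problems,
parameterized by $k$, are equivalent to counting cliques modulo $2$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Permanents and hafnians modulo a power of two have been used in several
algorithms, for instance to find two shortest disjoint paths in \cite{BH},
to find shortest packings of paths between two classes of terminals in
\cite{HN}, and to count subgraphs modulo $2^k$ in \cite{CDH}. The subject
goes back to Valiant \cite{Va}, who computed the permanent of an $n$ by $n$
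integer matrix modulo $2^k$ in time $O(n^{4k-3})$ for $k\ge2$. The best bound
known to us is $n^{k+O(1)}$, due to Bj\"orklund, Husfeldt and Lyckberg
\cite{BHL}. For the hafnian, which counts the perfect matchings of an
arbitrary graph, algorithms with running time $n^{O(k)}$ are found in
\cite{HN} and \cite{CDH}. On the other side, Curticapean and Xia \cite{CX}
showed that the permanent modulo $2^k$ is $\pW$-hard when $k$ is the
parameter.

Less is known in the parallel setting. Braverman, Kulkarni and Roy
\cite{BKR} placed the permanent modulo $2^k$ in the class $\pL$, and hence in
$\mathrm{NC}^2$. Datta and Jaiswal \cite{DJ} extended this to matrices of
polynomials. For the hafnian they obtained only a sequential algorithm, which
removes one pair of rows and columns after another, and they left the
existence of a parallel algorithm open.

The main purpose of this paper is to give such an algorithm. We use no
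elimination. Instead we write the hafnian modulo $2^k$ as an explicit sum of
subpfaffians of one skew-symmetric matrix. The sum has $O(n^{4k-4})$ terms,
which is enough for the parallel problem. To obtain a fast algorithm we must
avoid listing the terms. The Jacobi formula for Pfaffians, which we take from
Ishikawa and Wakayama \cite{IW}, converts the sum into a combination of sums
indexed by sparse diagrams. We show that each of these can be evaluated while
remembering only about $(k/2)\log_2 n$ bits of the summation indices. The
resulting exponent $k/2+O(k^{3/4})$ improves on \cite{BHL} for large $k$,
even in the case of the permanent. The same diagrams give a converse to the
theorem of Curticapean and Xia.

The plan of the paper is the following. In Section~2 we fix notation and
express signed sums of matchings by Pfaffians. In Section~3 we state the
congruence formula and the two main algorithmic theorems, and in Section~4 we
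prove them. Section~5 contains the equivalence with counting cliques. In
Section~6 we obtain a randomized parallel algorithm for the path packing
problem of Hirai and Namba. In the Appendix we show that the congruence
formula cannot be truncated at a lower order; the algorithms do not depend on
this fact.

\section{Nestings and the Jacobi formula}

We write $[n]=\{1,\dots,n\}$. For a statement $P$, let $\chi(P)$ be $1$ if
$P$ holds and $0$ otherwise. Throughout, $n=2m$ is a positive even integer.
An \emph{arc} is a pair $e=(l,r)$ with $1\le l<r\le n$, and ${\cal F}_n$ is
the set of perfect matchings of $[n]$, each regarded as a set of $m$ arcs.

Two arcs $e=(l,r)$ and $f=(l',r')$ \emph{cross} if $l<l'<r<r'$ or
$l'<l<r'<r$. We write
\[
e\succ f \quad\Longleftrightarrow\quad l<l' \text{ and } r'<r,
\]
and then call $(e,f)$ a \emph{nesting}. The numbers of crossing pairs and of
nestings in $M\in{\cal F}_n$ are denoted by $\cro(M)$ and $\nes(M)$.

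Let $A=(a_{ij})$ be a symmetric matrix of size $n$ whose entries above the
diagonal are indeterminates. Let $B=(b_{ij})$ be the skew-symmetric matrix
given by
\[
b_{lr}=(-1)^{l-1}a_{lr}\qquad(l<r).
\]
Put $a_M=\prod_{e\in M}a_e$ and $b_M=\prod_{e\in M}b_e$. The hafnian of $A$
and the Pfaffian of $B$ are
\[
\Hf(A)=\sum_{M\in{\cal F}_n}a_M,\qquad
\Pf(B)=\sum_{M\in{\cal F}_n}(-1)^{\cro(M)}b_M .
\]
Here $(-1)^{\cro(M)}$ is also the sign of the permutation
$(l_1,r_1,\dots,l_m,r_m)$ obtained by listing the arcs of $M$ in any order
(see \cite{Ste}). Permanents are a special case of hafnians, since
\begin{equation}\label{eq:per}
\per(P)=\Hf\begin{pmatrix}O&P\\ {}^t\!P&O\end{pmatrix}.
\end{equation}

The signs in $B$ are chosen to replace crossings by nestings. This will matter
later, because a nesting is described by only two inequalities, one between
left ends and one between right ends. The count used in the next lemma is
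standard.

\begin{lem}\label{lem:nest}
For every $M\in{\cal F}_n$ we have
$(-1)^{\cro(M)}b_M=(-1)^{\nes(M)}a_M$.
\end{lem}
{\it Proof.}
Let $l_1<\dots<l_m$ be the left ends of the arcs of $M$. To the left of $l_t$
there are $t-1$ left ends and $l_t-t$ right ends. Hence exactly $2t-1-l_t$
arcs $(l,r)$ of $M$ satisfy $l<l_t<r$. Summing over $t$ counts each crossing
pair and each nesting once, so that
\[
\cro(M)+\nes(M)=m^2-\sum_t l_t .
\]
Since $b_M=(-1)^{\sum_t l_t-m}a_M$ and $m^2\equiv m \pmod 2$, the lemma
follows. $\Box$

\medskip
For a matrix $X=(x_{ij})$ and a sequence of indices $i_1,\dots,i_s$, let
$X(i_1,\dots,i_s)$ be the matrix $(x_{i_\alpha i_\beta})_{1\le\alpha,\beta\le s}$.
For a set $I$ we define $X(I)$ by listing $I$ in increasing order. We write
$\overline I=[n]\setminus I$ and $\Sigma I=\sum_{i\in I}i$. Put
\[
C=(c_{ij})={}^t(B^{-1}).
\]
This is a skew-symmetric matrix over $\Int[b_{ij}][1/\Pf(B)]$. We need the
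following Pfaffian form of Jacobi's formula.

\begin{thm}[{\cite[Section 2]{IW}}]\label{thm:jacobi}
If $I\subseteq[n]$ has $2q$ elements, then
\[
\Pf(B)\,\Pf\bigl(C(I)\bigr)=(-1)^{\Sigma I-q}\,\Pf\bigl(B(\overline I)\bigr).
\]
\end{thm}

\begin{defi}
For a set $F$ of arcs we put
\[
Z(F)=\sum_{M\in{\cal F}_n,\ M\supseteq F}(-1)^{\nes(M)}a_M .
\]
\end{defi}
Thus $Z(\emptyset)=\Pf(B)$, and $Z(F)=0$ unless the arcs of $F$ are pairwise
disjoint.

\begin{lem}\label{lem:Z}
Let $e_v=(l_v,r_v)$, $1\le v\le q$, be arcs.
\begin{enumerate}
\item[(i)] Suppose that they are pairwise disjoint. Let $I$ be the set of
their ends, and let $\epsilon$ be the sign of the permutation which sorts
$(l_1,r_1,\dots,l_q,r_q)$. Then
\begin{equation}\label{eq:Zsub}
Z(\{e_1,\dots,e_q\})=\epsilon\,(-1)^{\Sigma I-q}\,
b_{e_1}\cdots b_{e_q}\Pf\bigl(B(\overline I)\bigr).
\end{equation}
\item[(ii)] In general the expression
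\begin{equation}\label{eq:Zwick}
\Pf(B)\;b_{e_1}\cdots b_{e_q}\;\Pf\bigl(C(l_1,r_1,\dots,l_q,r_q)\bigr)
\end{equation}
equals $Z(\{e_1,\dots,e_q\})$ if the arcs are distinct, and $0$ otherwise.
\end{enumerate}
\end{lem}
{\it Proof.}
By Lemma~\ref{lem:nest}, the left side of \eqref{eq:Zsub} is the sum of the
terms of $\Pf(B)$ which contain $e_1,\dots,e_q$. In such a term, list these
arcs first. Its sign is then the product of $\epsilon$, the sign of the
shuffle $(I,\overline I)$, and the sign of the remaining matching of
$\overline I$. The shuffle has sign
$(-1)^{\Sigma I-q(2q+1)}=(-1)^{\Sigma I-q}$. This proves (i).

For disjoint arcs, (ii) follows from (i) and Theorem~\ref{thm:jacobi}. If two
arcs have a common end, the last Pfaffian in \eqref{eq:Zwick} has a repeated
index and vanishes. If these arcs are distinct, $Z$ vanishes as well. $\Box$

\section{Congruence formulas for hafnians}

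In this section we state the congruence formula and its algorithmic
consequences. The proofs are given in the next section. Congruences between
polynomials are understood coefficientwise. For a set $H$ of nestings, let
$F(H)$ be the set of arcs which occur in $H$.

\begin{thm}\label{thm:cong}
For every $k\ge1$ we have
\begin{equation}\label{eq:cong}
\Hf(A)\equiv\sum_{|H|<k}(-2)^{|H|}\,Z(F(H))\pmod{2^k},
\end{equation}
where $H$ runs over the sets of fewer than $k$ nestings on $[n]$.
\end{thm}

By \eqref{eq:Zsub}, each nonzero term is an integer multiple of a subpfaffian
of $B$ times at most $2k-2$ entries of $A$.

\begin{ex}
For $k=2$ the formula reads
\[
\Hf(A)\equiv\Pf(B)+2\sum_{i<j<r<s}a_{is}a_{jr}
\Pf\bigl(B(\overline{\{i,j,r,s\}})\bigr)\pmod 4 .
\]
When $n=4$ we have $\Pf(B)=a_{12}a_{34}+a_{13}a_{24}-a_{14}a_{23}$, and the
sum contributes $2a_{14}a_{23}$.
\end{ex}

Recall that $\pL$ is the class of problems decided by the parity of the
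number of accepting paths of a nondeterministic logspace machine. It is
contained in $\mathrm{NC}^2$, the class of problems with uniform Boolean
circuits of polynomial size and depth $O(\log^2 n)$.

\begin{thm}\label{thm:NC}
Fix $k\ge1$. Given a symmetric matrix $A$ over $\Int[x]$, whose entries are
presented by their lists of coefficients, every bit of every coefficient of
$\Hf(A)\bmod 2^k$ can be computed in $\pL$. In particular, counting the
perfect matchings of a graph modulo $2^k$ is in $\mathrm{NC}^2$.
\end{thm}

The class $\pL$ is optimal here, by \eqref{eq:per} and the $\pL$-completeness
of the determinant modulo $2$ (see \cite{BDHM}). In the next theorem $k$ is no
longer fixed, and the implied constants are absolute.

\begin{thm}\label{thm:fast}
For all $n$ and $k\ge1$ there is an arithmetic circuit over $\Int$, without
divisions and of fan-in two, which computes a polynomial congruent to
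$\Hf(A)$ modulo $2^k$ and has
\[
\text{size }\ k^{O(k)}\,n^{k/2+O(k^{3/4})}
\qquad\text{and depth }\ O\bigl(\log^2n+k\log(kn)\bigr).
\]
It can be constructed deterministically in time
$k^{O(k)}n^{k/2+O(k^{3/4})}$.
\end{thm}

Such a circuit computes the hafnian exactly over every commutative ring in
which $2^k=0$. Evaluating it over $\Int/2^k\Int$ and using \eqref{eq:per}, we
obtain the following.

\begin{cor}\label{cor:fast}
The hafnian and the permanent of an $n$ by $n$ matrix over $\Int/2^k\Int$ can
be computed deterministically in time $k^{O(k)}n^{k/2+O(k^{3/4})}$.
\end{cor}

\section{Proofs by diagrams}

We begin with the two short proofs. Then we introduce the diagrams needed for
Theorem~\ref{thm:fast}.

\medskip\noindent
{\it Proof of Theorem~\ref{thm:cong}.}
For every integer $\nu\ge0$ the binomial theorem gives
\begin{equation}\label{eq:binom}
1=(-1)^\nu(1-2)^\nu\equiv(-1)^\nu\sum_{j<k}(-2)^j\binom{\nu}{j}\pmod{2^k}.
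\end{equation}
Put $\nu=\nes(M)$, multiply by $a_M$ and sum over $M$. The number
$\binom{\nes(M)}{j}$ counts the sets $H$ of $j$ nestings with
$F(H)\subseteq M$. Exchanging the sums over $M$ and $H$ gives
\eqref{eq:cong}. $\Box$

\medskip\noindent
{\it Proof of Theorem~\ref{thm:NC}.}
An algebraic branching program is an acyclic digraph with a source and a
sink, whose edges are labelled by constants or by variables with a sign. It
computes the sum of the weights of the paths from the source to the sink.
Mahajan, Subramanya and Vinay \cite{MSV} construct, in logarithmic space, such
a program of polynomial size for the Pfaffian. Programs are multiplied by
connecting them in series and added by connecting them in parallel. The right
side of \eqref{eq:cong} has $O(n^{4k-4})$ terms, and their signs and index
sets are computable in logarithmic space by \eqref{eq:Zsub}. Hence it too has
a program of polynomial size which is constructible in logarithmic space.

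Substitute the given polynomials for the variables. Let $\Delta$ be $m$ times
their largest degree. Replace every vertex $u$ of the program by copies
$(u,0),\dots,(u,\Delta)$. For an edge from $u$ to $v$ with label $\varphi(x)$,
join $(u,s)$ to $(v,s+t)$ by $\rho$ parallel edges, where $\rho$ is the least
nonnegative residue modulo $2^k$ of the coefficient of $x^t$ in $\varphi$.
The coefficient of $x^s$ in $\Hf(A)$ is then congruent modulo $2^k$ to the
number $N$ of paths from $(\text{source},0)$ to $(\text{sink},s)$.

The number $N$ is a $\#\mathrm L$ function of the input, and so is
$\binom{N}{2^i}$ for each fixed $i$ \cite{BDHM}. By Lucas' theorem, the
parity of $\binom N{2^i}$ is the binary digit of $N$ of weight $2^i$. This
proves the theorem. $\Box$

\medskip
For the fast algorithm we use powers of $\nes(M)$ in place of binomial
coefficients. Put
\[
\mu_j=\sum_{M\in{\cal F}_n}(-1)^{\nes(M)}\nes(M)^j\,a_M ,
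\]
so that $\mu_0=\Pf(B)$.

\begin{lem}\label{lem:moments}
There are integers $\gamma_0,\dots,\gamma_{k-1}$, computable in time
polynomial in $k$, such that
$\Hf(A)\equiv\sum_{j<k}\gamma_j\mu_j\pmod{2^k}$.
\end{lem}
{\it Proof.}
The exponent of $2$ in $j!$ is at most $j$. Therefore the coefficients of the
polynomial $\sum_{j<k}(-2)^j\binom Xj$ have odd denominators. Let $\gamma_j$
be the residue modulo $2^k$ of the coefficient of $X^j$, and apply
\eqref{eq:binom}. $\Box$

\begin{defi}
A \emph{diagram} of order $j$ is a pair $D=(H,W)$ of the following kind.
\begin{itemize}
\item $H$ is a directed multigraph with $j$ edges on a set $[q]$ of
\emph{nodes}, without loops or isolated nodes. In particular $q\le2j$. Node
$v$ has a \emph{left end} $2v-1$ and a \emph{right end} $2v$.
\item $W\in{\cal F}_{2q}$ is a perfect matching of the $2q$ ends. Its
elements are called \emph{links}.
\end{itemize}
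The \emph{value} of $D$ is
\begin{align}
\val(D)=\sum_{x\in[n]^{2q}}\ &
\prod_{v\in[q]}\chi(x_{2v-1}<x_{2v})\,b_{x_{2v-1}x_{2v}}
\prod_{(\alpha,\beta)\in W}c_{x_\alpha x_\beta}\nonumber\\
&\times\prod_{(u\to v)\in H}\chi(x_{2u-1}<x_{2v-1})\,\chi(x_{2v}<x_{2u}).
\label{eq:val}
\end{align}
The empty diagram has value $1$.
\end{defi}

Let $\Pi_j$ be the set of partitions of $[2j]$ in which $2s-1$ and $2s$ lie
in different blocks for every $s\in[j]$. For $\pi\in\Pi_j$, number its blocks
$1,\dots,q$ by their least elements. Let $H_\pi$ have, for each $s$, an edge
from the block of $2s-1$ to the block of $2s$.

\begin{prop}\label{prop:diagram}
We have
\begin{equation}\label{eq:diagram}
\mu_j=\Pf(B)\sum_{\pi\in\Pi_j}\ \sum_{W}(-1)^{\cro(W)}\val(H_\pi,W),
\end{equation}
where $W$ runs over the perfect matchings of the ends of $H_\pi$. For $j<k$
the number of terms is $k^{O(k)}$.
\end{prop}
{\it Proof.}
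The number $\nes(M)^j$ counts the sequences $(f_1,\dots,f_{2j})$ of arcs of
$M$ with $f_{2s-1}\succ f_{2s}$ for all $s$. Classify these sequences by the
partition $\pi$ which records their equal terms. This gives
\[
\mu_j=\sum_{\pi\in\Pi_j}\ \sum_{e_1,\dots,e_q\ \text{distinct}}
Z(\{e_1,\dots,e_q\})\prod_{(u\to v)\in H_\pi}\chi(e_u\succ e_v),
\]
where $q$ is the number of blocks of $\pi$. By Lemma~\ref{lem:Z}(ii) we may
replace $Z$ by \eqref{eq:Zwick} and drop the condition that the arcs be
distinct. Write $e_v=(x_{2v-1},x_{2v})$ and expand
$\Pf(C(x_1,\dots,x_{2q}))$ by the definition of the Pfaffian. The result is
\eqref{eq:diagram}. For $j\ge1$ there are at most $(2j)^{2j}$ partitions, and
at most $(4j)^{2j}$ matchings $W$ for each. $\Box$

\medskip
The matrix $B$ may become singular when values are substituted. We avoid this
by the usual method of truncated power series \cite{Str}. Let $J$ be the
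direct sum of $m$ copies of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and put
\[
R=\Int[a_{ij}][z]/(z^{m+1}),\qquad \widetilde B=J+zB .
\]
The constant term of $\Pf(\widetilde B)$ is $1$, so $\widetilde B$ is
invertible over $R$. Put $\widetilde C={}^t(\widetilde B^{-1})$, and let
$\widetilde{\val}(D)\in R$ be defined by \eqref{eq:val} with
$\widetilde B,\widetilde C$ in place of $B,C$.

The identity \eqref{eq:diagram} holds in $\Int[b_{ij}][1/\Pf(B)]$, so we may
substitute $\widetilde B$ for $B$ in it. As a polynomial in the $b_{ij}$,
$\mu_j$ is homogeneous of degree $m$. Taking the coefficient $[z^m]$ of $z^m$
therefore gives
\begin{equation}\label{eq:series}
\mu_j=\sum_{\pi,W}(-1)^{\cro(W)}\,
[z^m]\Bigl(\Pf(\widetilde B)\,\widetilde{\val}(H_\pi,W)\Bigr).
\end{equation}
In a circuit an element of $R$ is represented by its $m+1$ coefficients. An
addition in $R$ has size $O(n)$ and depth $1$, and a multiplication has size
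$O(n^2)$ and depth $O(\log n)$.

\begin{lem}\label{lem:prep}
The entries of $\widetilde C$ and the element $\Pf(\widetilde B)$ can be
computed by a division-free circuit of size $n^{O(1)}$ and depth
$O(\log^2n)$.
\end{lem}
{\it Proof.}
We have $\widetilde B^{-1}=\sum_{s=0}^m(-zJ^{-1}B)^sJ^{-1}$, and the powers
are obtained by repeated squaring. The same applies to each submatrix
$\widetilde B_t=\widetilde B([2t])$. Let $y_t$ be the $(2t,2t-1)$-entry of
$\widetilde B_t^{-1}$. Theorem~\ref{thm:jacobi} with $I=\{2t-1,2t\}$ gives
$\Pf(\widetilde B_t)\,y_t=\Pf(\widetilde B_{t-1})$. Hence
$y=y_1\cdots y_m$ has constant term $1$, and
$\Pf(\widetilde B)=y^{-1}=\sum_{s=0}^m(1-y)^s$. $\Box$

\medskip
It remains to evaluate a single diagram $D=(H,W)$ of order $j\ge1$. We first
turn its inequalities into equalities by the familiar dyadic decomposition.
Put $L=\lceil\log_2n\rceil$, and extend $\widetilde B$ and $\widetilde C$ by
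zeros to size $2^L$. Identify an index $x$ with the $L$ binary digits of
$x-1$, the most significant digit first. Then $x<y$ holds if and only if
there is a position $d\in[L]$ such that $x$ and $y$ agree before position
$d$, while $x$ has digit $0$ and $y$ has digit $1$ at position $d$. This
position is unique.

Each edge $h$ of $H$ imposes one inequality between left ends and one between
right ends. Fix the corresponding positions $d_{\rm left}(h)$ and
$d_{\rm right}(h)$ for every $h$. This splits the value into $L^{2j}$ parts,
\begin{equation}\label{eq:split}
\widetilde{\val}(D)=\sum_d\widetilde{\val}(D,d).
\end{equation}

Fix $d$. For a side $\sigma\in\{\text{left},\text{right}\}$ and a position
$t\in[L]$, consider the undirected graph on $[q]$ formed by the edges $h$ of
$H$ with $d_\sigma(h)>t$. We call its connected components the
\emph{classes of type $(\sigma,t)$}. Classes of different types are regarded
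as different. The inequalities imposed by $H$ now say two things.
\begin{enumerate}
\item[(a)] In a class of type $(\sigma,t)$, the indices at the $\sigma$-ends
of all nodes have the same $t$-th digit.
\item[(b)] Certain single digits have prescribed values.
\end{enumerate}
Each condition in (b) concerns one node $v$. We multiply its indicator into
the factor $\chi(x_{2v-1}<x_{2v})\,\widetilde b_{x_{2v-1}x_{2v}}$, and call
the result the \emph{node factor} of $v$.

A set $S$ of nodes \emph{cuts} a class if the class meets both $S$ and its
complement. It cuts a link if exactly one end of the link belongs to a node
of $S$. Define the \emph{width} of $S$ by
\[
w(S)=\#\{\text{classes cut by }S\}+L\cdot\#\{\text{links cut by }S\}.
\]
Every node lies in $2L$ classes and is incident with at most two links. Hence
adding or removing one node changes the width by at most $4L$.

The next lemma is the source of the exponent $k/2$. Bounds on linear
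orderings of sparse graphs are used for a similar purpose in exact
algorithms; see, for example, \cite{FH}.

\begin{lem}\label{lem:order}
For every diagram of order $j\ge1$ and every $d$, the nodes can be ordered so
that each initial segment $S$ satisfies
\[
w(S)\le L\left(\frac j2+50\,j^{3/4}\right).
\]
\end{lem}
{\it Proof.}
Regard $H$ as an undirected multigraph. Call an edge a \emph{tree edge} if
its component of $H$ is a tree, and let $j_1$ be the number of tree edges.
Let $N$ be the set of nodes in the other components. Each of those components
has at least as many edges as nodes, so
\begin{equation}\label{eq:N}
|N|\le j-j_1 .
\end{equation}

Let $\Gamma$ be the multigraph on $[q]$ formed by the tree edges and the
links; a link joining the two ends of one node is a loop. Choose a maximal
spanning forest $T$ of $\Gamma$ which contains all tree edges. A component of
$\Gamma$ with $q'$ nodes has exactly $q'$ links. If it has $j'$ tree edges,
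then it has
\begin{equation}\label{eq:nonforest}
(q'+j')-(q'-1)=j'+1
\end{equation}
edges outside $T$, and all of them are links.

Put $\lambda=\lceil q^{1/4}\rceil$. There is a set $X$ of at most $q/\lambda$
nodes, all lying in trees of $T$ with more than $\lambda$ nodes, such that
every component of $T-X$ has at most $\lambda$ nodes. To find it, root each
tree, choose a deepest node whose subtree has more than $\lambda$ nodes, put
that node into $X$, discard its subtree, and repeat. We call the components of
$T-X$ \emph{pieces}.

Give each piece a uniformly random label in $[\lambda]$, independently. For
$0\le\tau\le\lambda$ let $S_\tau$ be the union of $X$ and the pieces with
label at most $\tau$, and put $p=\tau/\lambda$. We bound the expected width of
$S_\tau$.
\begin{itemize}
\item The classes and links which meet $X$ contribute at most
$4L|X|\le4Lq/\lambda$. In the remaining cases we consider only classes and
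links which avoid $X$.
\item A class in a tree component of $H$ is connected in $T-X$. It lies in
one piece and is not cut. The same holds for a link in $T$, and for any link
in a component of $\Gamma$ with at most $\lambda$ nodes.
\item At most $q/\lambda$ components of $\Gamma$ have more than $\lambda$
nodes. By \eqref{eq:nonforest}, at most $j_1+q/\lambda$ links remain. Each is
cut with probability at most $2p(1-p)\le1/2$.
\item A class of $s$ nodes contained in $N$ meets $s'\le s$ pieces. It is cut
with probability
\[
1-p^{s'}-(1-p)^{s'}\le1-2^{1-s'}\le\frac{s'}4\le\frac s4 .
\]
For each of the $2L$ types, the classes contained in $N$ partition $N$.
Their expected contribution is therefore at most $L|N|/2$.
\end{itemize}
Together with \eqref{eq:N} this gives
\begin{equation}\label{eq:mean}
\Ex\,w(S_\tau)\le L\left(\frac j2+\frac{5q}{\lambda}\right).
\end{equation}

Changing the label of a piece $P$ changes $w(S_\tau)$ by at most $4L|P|$. By
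the Efron--Stein inequality \cite{Stl}, the variance of $w(S_\tau)$ is at most
$\frac12\sum_P(4L|P|)^2\le8L^2\lambda q$. The expected maximum of finitely
many centered random variables is at most the square root of the sum of their
variances. Since $\tau$ takes at most $2\lambda$ values,
\begin{equation}\label{eq:dev}
\Ex\max_\tau\bigl(w(S_\tau)-\Ex\,w(S_\tau)\bigr)\le4L\lambda\sqrt q .
\end{equation}
Let $q_\tau$ be the number of nodes in pieces with label $\tau$. It has mean
at most $q/\lambda$ and variance at most $\sum_P|P|^2/\lambda\le q$. In the
same way,
\begin{equation}\label{eq:layer}
\Ex\max_\tau q_\tau\le q/\lambda+\sqrt{\lambda q}.
\end{equation}

Order the nodes by putting $X$ first and the others by increasing label.
Every initial segment differs from some $S_\tau$ in at most
$q/\lambda+\max_\tau q_\tau$ nodes. By \eqref{eq:mean}--\eqref{eq:layer}, the
expected largest width of an initial segment is at most
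\[
L\left(\frac j2+\frac{13q}{\lambda}+8\lambda\sqrt q\right)
\le L\left(\frac j2+29\,q^{3/4}\right),
\]
where we used $q^{1/4}\le\lambda\le2q^{1/4}$. Some labelling does at least as
well as the expectation. Since $q\le2j$, the lemma follows. $\Box$

\begin{lem}\label{lem:dp}
Let $v_1,\dots,v_q$ be an ordering of the nodes in which every initial
segment has width at most $w$. Given $\widetilde B$ and $\widetilde C$, the
element $\widetilde{\val}(D,d)$ can be computed by a circuit of size
$O(q\,2^{w+2L}n^2)$ and depth $O(q\log n)$.
\end{lem}
{\it Proof.}
Put $S_i=\{v_1,\dots,v_i\}$. A \emph{state} at step $i$ assigns a digit to
each class cut by $S_i$ and an index to each link cut by $S_i$. There are
$2^{w(S_i)}$ states.

Consider an assignment of indices to the ends of the nodes in $S_i$ which
satisfies (a) among these nodes. It induces a state: a cut class receives the
common digit of its nodes in $S_i$, and a cut link receives the index of its
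end in $S_i$. The weight of the assignment is the product of the node factors
of $S_i$ and of the factors $\widetilde c_{x_\alpha x_\beta}$ of the links
with both ends in $S_i$. Let $\Phi_i(\xi)$ be the total weight of the
assignments which induce $\xi$. At steps $0$ and $q$ there is a single state,
and $\Phi_0=1$, $\Phi_q=\widetilde{\val}(D,d)$.

To pass from step $i-1$ to step $i$, take a state $\xi$ and a pair of indices
for the ends of $v_i$. Every class which contains $v_i$ and meets $S_{i-1}$
is cut by $S_{i-1}$. Hence $\xi$ tells us whether the pair is consistent with
(a). If it is, then $\xi$ and the pair determine the new state $\xi'$, the
node factor of $v_i$, and the factors of the at most two links completed at
$v_i$. Multiply $\Phi_{i-1}(\xi)$ by these factors and add the product to
$\Phi_i(\xi')$.

There are at most $2^{w+2L}$ such transitions at each step. A transition into
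a given $\xi'$ is determined by the two indices at $v_i$ and by the indices
at the other ends of the completed links. So $\Phi_i(\xi')$ is a sum of at
most $2^{4L}$ terms, and one step has depth $O(\log n)$. $\Box$

\medskip\noindent
{\it Proof of Theorem~\ref{thm:fast}.}
By Lemma~\ref{lem:moments}, \eqref{eq:series} and \eqref{eq:split}, the
hafnian is congruent modulo $2^k$ to an integer combination of the
polynomials
\[
[z^m]\bigl(\Pf(\widetilde B)\,\widetilde{\val}(D,d)\bigr).
\]
Here $D$ runs over $k^{O(k)}$ diagrams of order less than $k$. For each of
them the number of choices of $d$ is at most
\[
L^{2k}\le(2k)!\,e^L\le(2k)!\,(2n)^2 .
\]

Compute $\widetilde C$ and $\Pf(\widetilde B)$ once, by
Lemma~\ref{lem:prep}. For each pair $(D,d)$ find an ordering as in
Lemma~\ref{lem:order} by trying all of the at most $(2k)!$ orderings. This
search does not involve the entries of $A$. Since $2^L<2n$,
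Lemma~\ref{lem:dp} then gives a circuit for $\widetilde{\val}(D,d)$ of size
$(2n)^{k/2+O(k^{3/4})}$ and depth $O(k\log n)$. All these circuits work in
parallel, and the final sum adds depth $O(k\log k+\log n)$. This gives the
stated bounds on the size, the depth and the construction time. $\Box$

\section{A converse to Curticapean and Xia's theorem}

Let ${\oplus}\textsc{Clique}$ be the problem of finding the parity of the
number of $K$-cliques in a graph, with parameter $K$. It is the standard
complete problem for the class $\pW$. An \emph{fpt Turing reduction} runs in
time $f(k)$ times a polynomial in the input size and asks only queries whose
parameter is at most $f(k)$, for some computable function $f$.

Curticapean and Xia \cite[Theorem~1.3]{CX} proved that
${\oplus}\textsc{Clique}$ reduces in this sense to the permanent modulo
$2^k$. We show that a reduction also exists in the other direction.

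\begin{thm}\label{thm:W1}
The permanent modulo $2^k$ and the hafnian modulo $2^k$, with parameter $k$,
are both equivalent to ${\oplus}\textsc{Clique}$ under fpt Turing reductions.
\end{thm}

By a \emph{system} we mean finitely many variables with finite domains,
together with constraints on at most five variables each. The constraints are
given by tables, and every variable occurs in one of them.

\begin{lem}\label{lem:csp}
Given a symmetric matrix $A$ over $\Int/2^k\Int$, one can construct in time
$k^{O(k)}n^{O(1)}$ a list of $k^{O(k)}$ systems and an integer combination of
their numbers of solutions which is congruent to $\Hf(A)$ modulo $2^k$. Each
system has $O(k)$ variables, $O(k)$ constraints, and domains of size at most
$n+2^k$.
\end{lem}
{\it Proof.}
By Lemma~\ref{lem:moments} and \eqref{eq:series} it suffices to treat
$[z^m](\Pf(\widetilde B)\,\widetilde{\val}(D))$ for one diagram $D$ with $q$
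nodes. Apart from the inequalities, the summand belonging to $x\in[n]^{2q}$
is a product of $2q+1$ truncated series $\varphi_0,\dots,\varphi_{2q}$. These
are $\Pf(\widetilde B)$, $q$ entries of $\widetilde B$ and $q$ entries of
$\widetilde C$. Each depends on at most two coordinates of $x$, and their
coefficients modulo $2^k$ are available by Lemma~\ref{lem:prep}. We have
\[
[z^m]\prod_s\varphi_s=
\sum_{0=t_{-1}\le t_0\le\dots\le t_{2q}=m}\ \prod_s[z^{t_s-t_{s-1}}]\varphi_s .
\]

Take as variables the $x_\alpha$, the $t_s$, and new variables
$y_s\in\{0,\dots,2^k-1\}$. Impose the inequalities in \eqref{eq:val}. For each
$s$, require that $t_{s-1}\le t_s$ and that $y_s$ be smaller than the least
nonnegative residue of $[z^{t_s-t_{s-1}}]\varphi_s$. This last constraint
involves at most five variables. The number of solutions is congruent modulo
$2^k$ to the required coefficient. $\Box$

\medskip\noindent
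{\it Proof of Theorem~\ref{thm:W1}.}
In view of \cite{CX}, \eqref{eq:per} and Lemma~\ref{lem:csp}, it is enough to
find the number $N$ of solutions of one of the above systems modulo $2^k$,
using an oracle for ${\oplus}\textsc{Clique}$.

As in the proof of Theorem~\ref{thm:NC}, we need the parities of
$\binom N{2^i}$ for $i<k$. This binomial coefficient counts the
lexicographically increasing sequences of $2^i$ solutions. For each two
consecutive members of such a sequence, fix the first variable at which they
differ. The number of choices depends only on $k$. For each choice the
sequences are the solutions of a new system. It consists of $2^i$ copies of
the old one, together with equalities and inequalities between pairs of
variables. Its number $K$ of constraints is bounded in terms of $k$.

Form a graph whose vertices are the pairs consisting of a constraint and a
tuple which satisfies it. Join two vertices if their constraints are
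different and their tuples agree on all common variables. The $K$-cliques of
this graph correspond bijectively to the solutions of the new system. The
oracle therefore gives all the parities we need. $\Box$

\begin{rem}
Under the parity version of the exponential time hypothesis, the permanent
modulo $2^k$ cannot be computed in time $n^{o(k/\log k)}$ \cite{CX}. We do
not close the gap between this bound and Corollary~\ref{cor:fast}. However,
Lemma~\ref{lem:csp} increases the parameter only linearly. Hence any method
which counts the solutions of systems with $K$ constraints with exponent
$o(K)$ gives exponent $o(k)$ for hafnians and permanents.
\end{rem}

\section{Hirai and Namba's path packing problem}

Let $G=(V,E)$ be a simple undirected graph with positive integer edge lengths
$\ell(e)$, bounded by a fixed polynomial in $|V|$. Let $U_+$ and $U_-$ be
disjoint sets of \emph{terminals}, each of even size, with
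$|U_+|+|U_-|=2p$. A \emph{packing} is a set of $p$ vertex-disjoint paths, each
of which joins two distinct vertices of $U_+$ or two distinct vertices of
$U_-$. These are the perfect $(A+B)$-path packings of Hirai and Namba
\cite{HN}, who gave a randomized polynomial time algorithm for a shortest
packing when $p$ is fixed. The case $|U_+|=|U_-|=2$ is the shortest two
disjoint paths problem of \cite{BH}, for which a parallel algorithm is given
in \cite{DJ}. We obtain one for every fixed $p$.

\begin{thm}\label{thm:paths}
For fixed $p$, a shortest packing can be found in $\mathrm{RNC}^2$. For
arbitrary $p$ it can be found in randomized time
$p^{O(p)}|V|^{p/2+O(p^{3/4})}$.
\end{thm}

The reduction to hafnians follows the approach of \cite{HN}; we include the
version that we need. Put $\varepsilon_s=\pm1$ for $s\in U_\pm$. Given
positive integer weights $\omega(e)$, define a weighted graph $G'$ as
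follows. It has one vertex for each terminal. It has two vertices $v',v''$
for each other vertex $v$, joined by an edge of weight $1$. An edge $e$ of $G$
gives rise to
\begin{itemize}
\item edges $u'v''$ and $u''v'$ of weight $x^{\omega(e)}$, if $e=uv$ joins
two nonterminals;
\item edges $sv'$ and $sv''$ of weights $x^{\omega(e)}$ and
$\varepsilon_sx^{\omega(e)}$, if $e=sv$ joins a terminal $s$ to a nonterminal
$v$;
\item an edge $st$ of weight $(\varepsilon_s+\varepsilon_t)x^{\omega(e)}$, if
$e=st$ joins two terminals.
\end{itemize}
Let $A_\omega$ be the weighted adjacency matrix of $G'$.

\begin{lem}\label{lem:paths}
We have
\[
\Hf(A_\omega)\equiv2^p\sum_{({\cal P},M)}x^{\omega({\cal P})+2\omega(M)}
\pmod{2^{p+1}},
\]
where ${\cal P}$ runs over the packings and $M$ over the matchings of $G$,
possibly empty, which avoid the vertices of ${\cal P}$.
\end{lem}
{\it Proof.}
Project a perfect matching of $G'$ to $G$, ignoring the edges $v'v''$. Every
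terminal gets degree $1$ and every other vertex gets degree $0$ or $2$. So the
image is a vertex-disjoint union of $p$ paths between terminals, of cycles of
length at least three, and of doubled edges.

The components are lifted to $G'$ independently. A doubled edge has one lift,
and a cycle has two lifts of equal weight. The lifts of a path $P$ from $s$ to
$t$ have total weight $(\varepsilon_s+\varepsilon_t)x^{\omega(P)}$. Thus an
image contributes only if its paths form a packing, and its coefficient is
then $\pm2^{p+c}$, where $c$ is its number of cycles. Modulo $2^{p+1}$ only
the images with $c=0$ remain. $\Box$

\medskip\noindent
{\it Proof of Theorem~\ref{thm:paths}.}
Choose $r(e)\in[2|E|]$ uniformly and independently, and put
$\omega(e)=2|E||V|\,\ell(e)+r(e)$. A packing has fewer than $|V|$ edges, so a
packing of least $\omega$-weight is a shortest packing. Suppose that a packing
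exists. By the isolation lemma \cite{MVV}, with probability at least $1/2$
there is a unique packing ${\cal P}^*$ of least $\omega$-weight.

In that case Lemma~\ref{lem:paths} shows that the lowest term of
$\Hf(A_\omega)$ modulo $2^{p+1}$ is $2^px^{\omega({\cal P}^*)}$. Moreover, an
edge belongs to ${\cal P}^*$ if and only if this term disappears when the edge
is deleted. We therefore compute $|E|+1$ hafnians modulo $2^{p+1}$ in
parallel, and check that the resulting edge set is a packing. Their degrees
are polynomially bounded. Theorems~\ref{thm:NC} and~\ref{thm:fast} with
$k=p+1$ give the two assertions, where in the second case we evaluate the
circuit on polynomials truncated above the degree of the hafnian. $\Box$

\section{Appendix: The order of the congruence formula}

The sets $F(H)$ in Theorem~\ref{thm:cong} have at most $2k-2$ arcs. We show
here that no other choice of coefficients allows a smaller bound.

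\begin{prop}
Let $k\ge2$ and $n\ge6(k-1)$. Suppose that
\[
\Hf(A)\equiv\sum_F\gamma_F\,Z(F)\pmod{2^k}
\]
with integers $\gamma_F$. Then $\gamma_F\ne0$ for some $F$ with $|F|\ge2k-2$.
\end{prop}
{\it Proof.}
Divide the first $6(k-1)$ elements of $[n]$ into consecutive blocks of six.
In each block join the first three elements to the last three by a complete
bipartite graph. Pair the remaining elements consecutively, and specialize $A$
to the adjacency matrix of this graph.

Its perfect matchings correspond to the tuples
$(\sigma_1,\dots,\sigma_{k-1})\in\mathfrak S_3^{\,k-1}$, and their nestings
correspond to the inversions of the $\sigma_i$. Hence
$(-1)^{\nes(M)}=\prod_i\sgn\sigma_i$. If $|F|<2k-2$, then some block contains
at most one arc of $F$. The signs of the permutations in $\mathfrak S_3$ with
at most one prescribed value add up to zero, so $Z(F)=0$. On the other hand
$\Hf(A)=6^{k-1}$, which is not divisible by $2^k$. $\Box$

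\end{document}
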